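\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ker}{Ker}
\newcommand{\St}{\mathrm{St}}

\title[Poly-freeness by a change of generators]{Poly-freeness of even Artin groups of FC type by a change of generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show by a short manipulation of presentations that even Artin groups of FC type are poly-free, and we recover their residual finiteness.
\end{abstract}

\maketitle

\section{Introduction}

Artin groups are usually approached one family at a time, and a recurring question is how much of the theory of right-angled Artin groups survives in a given family.
A natural test case is formed by the groups that are both \emph{even}, meaning that all their defining relations read $(st)^k=(ts)^k$, and of \emph{FC type} in the sense of Charney--Davis \cite{ChaDav}.
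The right-angled groups are those in which $k$ is always $1$.

The purpose of this note is to give a simpler proof of the theorem of Blasco-Garc\'ia--Mart\'inez-P\'erez--Paris \cite{BMP} that even Artin groups of FC type are poly-free (see Theorem \ref{Thm3_4}).
Here $G$ is \emph{poly-free} if it has a finite subnormal series
\[
1=G_0\unlhd G_1\unlhd\cdots\unlhd G_n=G
\]
whose factors are free groups, of any rank.
It is \emph{normally poly-free} if the $G_i$ can be chosen normal in $G$.

The right-angled case is due to Duchamp--Krob \cite{DucKro}, Howie \cite{Howie} and Hermiller--\v{S}uni\'c \cite{HerSun}.
Following Duchamp--Krob, the authors of \cite{BMP} prove the more precise statement that the retraction killing one generator has free kernel.
They do so by constructing normal forms and checking an explicit action on a free group, case by case.
Normal poly-freeness, which also follows from their statement, is used by Br\"uck--Kielak--Wu \cite{BKW}.
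The simplest proofs that we know of are the two given by Wu \cite{Wu}, both based on Bass--Serre theory.
The first lowers the edge labels one at a time.
The second maps the group, through a chain of homomorphisms with free kernels, to a product of Artin groups on complete graphs.
Both then need a separate argument for complete graphs, where the group is decomposed into cyclic and dihedral factors and the dihedral ones are analysed in turn.

Our proof consists of one substitution and one elementary lemma.
Fix a generator $z$, and replace $s$ by $sz$ for each neighbour $s$ of $z$ that does not commute with it.
In the Artin group of the star of $z$, this turns every relation involving $z$ into a commutation relation and preserves the form of all the others.
The lemma, applied twice, then shows that killing $z$ has free kernel.
We need no normal forms, no actions on trees, and no separate treatment of complete graphs or dihedral groups.
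We also obtain the more precise statement of \cite{BMP}, which the proofs in \cite{Wu} bypass.
On the other hand, Wu's reduction to complete graphs applies to all even Artin groups, whereas our argument is specific to FC type.

The ingredients have precedents.
For a single edge, the substitution is the familiar identification of an even dihedral Artin group with the Baumslag--Solitar group $BS(k,k)$, used in \cite[Lemma 2.3]{Wu}.
Products of adjacent generators also serve as new generators in Brady--McCammond \cite{BraMcC} and Jankiewicz \cite{Jan}.
Our Lemma \ref{Lem2_1} is a standard fact, essentially the split case of \cite[Lemma 2.6]{Wu}, and Wu applies that lemma to the same star--link splitting when $z$ commutes with all its neighbours.
What we add is the observation that the FC condition allows the substitution to be made on the whole star at once.

Section \ref{Sec4} recovers the second result of \cite{BMP}, residual finiteness, without appealing to the linearity of spherical Artin groups.

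\section{Preliminaries}

\subsection{Even Artin groups}

Throughout, $\Gamma$ is a finite simple graph with vertex set $S$, and each edge $\{s,t\}$ carries an even label $2k_{s,t}\ge 2$.
The associated \emph{even Artin group} is
\[
A=A_\Gamma=\langle S\mid (st)^{k_{s,t}}=(ts)^{k_{s,t}}\text{ for each edge }\{s,t\}\rangle\,.
\]
Adding the relations $s^2=1$, $s\in S$, gives the Coxeter group of $\Gamma$.
For $T\subset S$, let $\Gamma_T$ be the full labelled subgraph on $T$ and let $A_T$ be its Artin group.
The group $A$ is of \emph{FC type} if every complete $\Gamma_T$ has a finite Coxeter group.
This property passes from $A$ to each $A_T$.

A relation $(st)^k=(ts)^k$ becomes trivial when one of its letters is set equal to $1$.
Hence killing the generators outside $T$ defines a homomorphism $\pi_T\colon A\to A_T$, which is left inverse to the natural map $A_T\to A$.
We may therefore regard $A_T$ as a subgroup of $A$, and $A=\Ker(\pi_T)\rtimes A_T$.

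\subsection{Amalgamating a semi-direct product}

Only the universal property of amalgamated products is used in the next lemma.

\begin{lem}\label{Lem2_1}
Let $C$ be a subgroup of a group $B$, let $F\rtimes C$ be a semi-direct product, and set $P=(F\rtimes C)*_C B$.
Let $\rho\colon P\to B$ be the homomorphism that kills $F$ and is the identity on $B$.
Then $\Ker(\rho)$ is a free product of $[B:C]$ copies of $F$.
In particular, it is free if $F$ is free.
\end{lem}

\begin{proof}
Choose a set $R\ni 1$ of representatives of the left cosets of $C$ in $B$.
Let $N$ be the free product of copies $\{f_r\mid f\in F\}$ of $F$, one for each $r\in R$.
For $b=rc$ with $r\in R$ and $c\in C$, put $f_b=(cfc^{-1})_r$.
Then
\begin{equation}\label{Eq2_1}
f_{bc}=(cfc^{-1})_b\qquad\text{for all } f\in F,\ b\in B,\ c\in C\,.
\end{equation}
For $a\in B$, consider the endomorphism of $N$ given by $f_r\mapsto f_{ar}$, $r\in R$.
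By \eqref{Eq2_1} it sends $f_b$ to $f_{ab}$ for every $b\in B$, so these endomorphisms form an action of $B$ on $N$.
In $N\rtimes B$ we have $cf_1c^{-1}=f_c=(cfc^{-1})_1$ for $c\in C$.
Thus $f\mapsto f_1$, $b\mapsto b$ defines a homomorphism $P\to N\rtimes B$.
It has an inverse, given by $f_b\mapsto bfb^{-1}$, $b\mapsto b$, and it identifies $\Ker(\rho)$ with $N$.
\end{proof}

\section{Poly-freeness}

From now on $A$ is even and of FC type.
The FC hypothesis enters only through the following observation, which is one direction of \cite[Lemma 3.1]{BMP}.

\begin{lem}\label{Lem3_1}
No triangle of $\Gamma$ has two labels greater than $2$.
\end{lem}

\begin{proof}
The Coxeter group of a triangle with labels $p,q,r$ is finite only if $\frac1p+\frac1q+\frac1r>1$ (see \cite{Bou}).
If two labels are at least $4$, this sum is at most $\frac14+\frac14+\frac12=1$.
\end{proof}

The theorem will follow at once from the next statement, first proved in \cite[Propositions 3.2 and 3.16]{BMP}.

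\begin{prop}\label{Prop3_2}
For every $z\in S$, the retraction $A\to A_{S\setminus\{z\}}$ has free kernel.
\end{prop}

Fix $z$, let $L$ be the set of its neighbours, and write $\St=L\cup\{z\}$ and $A_1=A_{S\setminus\{z\}}$.
For $s\in L$ we set
\[
k_s=k_{s,z}\,,\qquad
\hat s=\begin{cases} s&\text{if }k_s=1\,,\\ sz&\text{if }k_s>1\,.\end{cases}
\]
Let $H$ be the subgroup of $A_L$ generated by the elements $s^{k_s}$, $s\in L$, and let
\[
E=\langle A_L,\,z\mid zs^{k_s}=s^{k_s}z\text{ for }s\in L\rangle=(\langle z\rangle\times H)*_H A_L\,.
\]

\begin{lem}\label{Lem3_3}
The substitution $z\mapsto z$, $s\mapsto\hat s$ $(s\in L)$ induces an isomorphism $\theta\colon E\to A_{\St}$.
\end{lem}

\begin{proof}
The substitution is an automorphism of the free group on $\St$, and it carries the defining relations of $E$ to
\begin{itemize}
\item[(a)] $z\,\hat s^{\,k_s}=\hat s^{\,k_s}z$, for $s\in L$;
\item[(b)] $(\hat s\,\hat t\,)^{k_{s,t}}=(\hat t\,\hat s)^{k_{s,t}}$, for adjacent $s,t\in L$.
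\end{itemize}
So it suffices to show that these are equivalent to the Artin relations of $A_{\St}$.

Relation (a) is equivalent to the Artin relation between $s$ and $z$.
This is clear if $k_s=1$, and otherwise follows from the identity $z(sz)^{k}z^{-1}=(zs)^{k}$.

Now assume the relations (a), and let $s,t\in L$ be adjacent.
If $k_s=k_t=1$, then (b) is the Artin relation between $s$ and $t$.
Otherwise, say $k_t>1$.
Lemma \ref{Lem3_1}, applied to the triangle $\{z,s,t\}$, gives $k_s=k_{s,t}=1$, so (b) says that $s$ commutes with $tz$.
As $s$ commutes with $z$ by (a), this is equivalent to the Artin relation $st=ts$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop3_2}]
By Lemma \ref{Lem2_1} with $(F,C,B)=(\langle z\rangle,H,A_L)$, the homomorphism $\rho\colon E\to A_L$ that kills $z$ has free kernel, of rank $[A_L:H]$.
Since $\pi_L(\hat s)=s$ and $\pi_L(z)=1$, we have $\pi_L\circ\theta=\rho$.
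So the kernel of the retraction $A_{\St}\to A_L$ is $F_0=\theta(\Ker(\rho))$, and
\begin{equation}\label{Eq3_1}
A_{\St}=F_0\rtimes A_L\,,\qquad\text{with $F_0$ free of rank }[A_L:H]\,.
\end{equation}
The subgraphs $\Gamma_{\St}$ and $\Gamma_{S\setminus\{z\}}$ have union $\Gamma$ and intersection $\Gamma_L$, so the presentation of $A$ reads
\begin{equation}\label{Eq3_2}
A=A_{\St}*_{A_L}A_1=(F_0\rtimes A_L)*_{A_L}A_1\,.
\end{equation}
Apply Lemma \ref{Lem2_1} again, with $(F,C,B)=(F_0,A_L,A_1)$.
The resulting homomorphism $A\to A_1$ has free kernel.
It is the identity on $A_1$ and kills $z\in F_0$, so it is the retraction in the statement.
\end{proof}

\begin{thm}\label{Thm3_4}
Even Artin groups of FC type are normally poly-free, and in particular poly-free.
\end{thm}

\begin{proof}
Write $S=\{z_1,\dots,z_n\}$, and for $0\le i\le n$ set $T_i=\{z_{i+1},\dots,z_n\}$ and $G_i=\Ker(\pi_{T_i})$.
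These are normal subgroups of $A$ with $1=G_0\le G_1\le\cdots\le G_n=A$.
The factor $G_i/G_{i-1}$ is isomorphic to the kernel of the retraction $A_{T_{i-1}}\to A_{T_i}$, which is free by Proposition \ref{Prop3_2}.
\end{proof}

\begin{rem}
The proof also yields a free basis of the kernel in Proposition \ref{Prop3_2}.
It consists of the conjugates $r\,\theta(g)\,z\,\theta(g)^{-1}r^{-1}$, where $r$ and $g$ run through representatives of $A_1/A_L$ and $A_L/H$ respectively.
The rank is therefore $[A_1:H]$.
\end{rem}

\section{Residual finiteness}\label{Sec4}

A group is \emph{residually finite} if its subgroups of finite index have trivial intersection.
Free groups have this property.
We use two classical results, neither of which was needed above.

\begin{thm}\label{Thm4_1}
\leavevmode
\begin{itemize}
\item[(1)] \textup{(Mal'cev \cite{Mal})} If $N$ and $Q$ are residually finite and $N$ is finitely generated, then every semi-direct product $N\rtimes Q$ is residually finite.
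\item[(2)] \textup{(Boler--Evans \cite{BolEva})} If $C$ is a retract of two residually finite groups $B_1$ and $B_2$, then $B_1*_CB_2$ is residually finite.
\end{itemize}
\end{thm}

The use of (2) below is taken from \cite{BMP}.
For complete graphs, \eqref{Eq3_1} and (1) replace linearity.

\begin{thm}\label{Thm4_2}
Even Artin groups of FC type are residually finite.
\end{thm}

\begin{proof}
We use induction on $|S|$, starting from the trivial group.
If $\Gamma$ is not complete, choose $z$ with $\St\ne S$.
Then $A_{\St}$ and $A_1$ are residually finite by induction, and both retract onto $A_L$.
We conclude by \eqref{Eq3_2} and Theorem \ref{Thm4_1}(2).

If $\Gamma$ is complete, choose any $z$, so that $A=A_{\St}=F_0\rtimes A_L$.
By induction and Theorem \ref{Thm4_1}(1), it is enough to show that the rank $[A_L:H]$ of $F_0$ is finite.
If every $k_s$ equals $1$, then $H=A_L$.
Otherwise take $t\in L$ with $k_t>1$.
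Lemma \ref{Lem3_1} gives $k_s=k_{s,t}=1$ for all $s\in L\setminus\{t\}$.
So $t$ is central in $A_L$, while $H$ contains $t^{k_t}$ and all the other generators.
Hence $[A_L:H]\le k_t$.
\end{proof}

\end{document}
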